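\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\w}{\omega}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\two}{\mathit 2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The characterization of skeletal functors]{A short proof of the characterization of skeletal functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18B30, 54B30, 54C10, 54D30}
\keywords{Skeletal map, semi-open map, functor, skeletally generated compactum}

\begin{document}

\begin{abstract}
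A functor $F:\Comp\to\Comp$ is {\em skeletal} if it sends skeletal surjections to skeletal maps. Banakh, Kucharski and Martynenko showed that for a monomorphic, epimorphic, continuous functor preserving finite 1-preimages it is enough to test the gluing maps $Z\oplus2\to Z\oplus1$, where $Z$ is a zero-dimensional compactum, and that metrizable $Z$ suffice if $F$ preserves weight. We give a short direct proof based on finite clopen partitions. It shows that the assumption on weight is superfluous and that countably many test spaces always suffice. We also recover their theorem on the preservation of skeletally generated compacta.
\end{abstract}
\maketitle

\section{Introduction}

This note gives an elementary proof of the theorem of Banakh, Kucharski and Martynenko \cite{BKM} describing the functors that preserve skeletal maps. We work in the category $\Comp$ of compacta (compact Hausdorff spaces) and continuous maps. A map is {\em skeletal} if preimages of nowhere dense sets are nowhere dense.

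We use the terminology of \cite{BKM} and \cite{TZ}. A functor $F:\Comp\to\Comp$ is
\begin{itemize}
\item {\em monomorphic} if it preserves injective maps; then we regard $FA$ as a subspace of $FX$ for each closed $A\subset X$;
\item {\em epimorphic} if it preserves surjective maps;
\item {\em continuous} if it commutes with limits of inverse spectra;
\item {\em 1-mec} if it has these three properties and {\em preserves finite 1-preimages}, that is, $(Ff)^{-1}(FE)=F(f^{-1}(E))$ for every map $f:X\to Y$ and every finite set $E\subset Y$ whose points have exactly one preimage each;
\item {\em 1-mecw} if it is 1-mec and does not increase the weight of infinite compacta.
\end{itemize}
Every normal functor in the sense of \v S\v cepin is 1-mecw.

A number $m\in\w$ is identified with the discrete space $\{0,\dots,m-1\}$, and $\oplus$ denotes the topological sum. Let $\two_Z:Z\oplus2\to Z\oplus1$ be the open surjection that is the identity on $Z$ and glues the two added points.

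\begin{theorem}\label{main}
For a 1-mec functor $F:\Comp\to\Comp$ the following conditions are equivalent:
\begin{enumerate}
\item $Ff$ is skeletal for every skeletal surjection $f$ between compacta;
\item $Ff$ is skeletal for every open surjection $f$ between compacta;
\item $F\two_Z$ is skeletal for every zero-dimensional compactum $Z$;
\item $F\two_Z$ is skeletal for every zero-dimensional metrizable compactum $Z$;
\item $F\two_Z$ is skeletal for $Z=m$ and $Z=2^\w\oplus m$, for all $m\in\w$.
\end{enumerate}
\end{theorem}

Such functors are called {\em skeletal}. (Both (1) and (2) appear in \cite{BKM} as the definition.) The equivalence of (1)--(3), and their equivalence to (4) for 1-mecw functors, is Theorem~1.1 of \cite{BKM}. Condition (5) and the removal of the assumption on weight appear to be new. Condition (2) gives at once:

\begin{corollary}[{\cite[Corollary 1.2]{BKM}}]\label{open}
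A 1-mec functor that preserves open surjections is skeletal.
\end{corollary}

Our argument also yields the second main result of that paper. The relevant definition is recalled in Section~\ref{s:gen}.

\begin{theorem}[{\cite[Theorem 1.5]{BKM}}]\label{gen}
If $F$ is a 1-mecw functor and $X$ is a skeletally generated compactum, then $FX$ is skeletally generated.
\end{theorem}

The proof in \cite{BKM} passes to metrizable spaces by the spectral characterization of skeletal maps from \cite{BKM2}, and then uses the Baire category theorem to find points at which certain square diagrams are open. It also needs \v S\v cepin's theorem on the continuity of $f\mapsto Ff$ and a theorem on supports from \cite{BMZ}. A second application of the spectral characterization gives (4). We use none of these results. We start from a finite clopen partition of the domain, model its pieces by Cantor sets and points, apply (5) to the model, and transfer the outcome back.

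Several ideas of \cite{BKM} are retained. Finite 1-preimages are used, as in \cite[\S\S3, 5]{BKM}, to produce a one-point fibre after shrinking the domain. Irreducible covers, the separate treatment of isolated points, and the gluing of points one pair at a time occur in \cite[\S8]{BKM}. What is different is the Cantor model and the passage, in Lemma~\ref{key}, from a pair of maps to its image in a product. The latter device is familiar from Barr's extension of functors to relations \cite{Barr}.

Two particular functors have been studied in topological dynamics, where skeletal maps of compacta are called {\em semi-open}. For the hyperspace, see \cite[Theorem~4]{DX}. For the functor $P$ of probability measures, (1) was proved by Glasner \cite[Theorem~2.3]{Gl} for maps of metrizable compacta, by Cortez and Hauser \cite{CH} for irreducible maps, and by Dai, Feng, Lv and Xie \cite{DFLX} for maps with metrizable range. The general case is posed as a question in \cite{DX,CH,DFLX}. Since $P$ is normal \cite{TZ} and preserves open surjections \cite{DE}, the positive answer is already contained in \cite[Corollary~1.2]{BKM}.

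Sections~\ref{s:maps} and \ref{s:functors} contain three short lemmas. Theorems~\ref{main} and \ref{gen} are proved in Sections~\ref{s:main} and \ref{s:gen}, and Section~\ref{s:ex} contains an example and a question.

\section{Skeletal maps between compacta}\label{s:maps}

Directly from the definition, a map $f:X\to Y$ is skeletal if and only if $\cl f(U)$ has non-empty interior for every non-empty open $U\subset X$. For compacta the closure can be omitted, since $\cl f(U')\subset f(U)$ whenever $\cl U'\subset U$. Hence maps between compacta have the following properties.
\begin{itemize}
\item[(S1)] A composition of skeletal maps is skeletal.
\item[(S2)] If $\xi$ is surjective and $f\circ\xi$ is skeletal, then $f$ is skeletal.
\item[(S3)] If $f$ is skeletal, $U$ is open and $f(U)$ is finite, then each $y\in f(U)$ is isolated, because $\{y\}$ is the image of the open set $U\cap f^{-1}(y)$.
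\end{itemize}

A map is {\em one-to-one over isolated points} if every isolated point of its range has exactly one preimage. The next lemma is classical.

\begin{lemma}\label{cover}
For every compactum $X$ there are a zero-dimensional compactum $\tilde X$ and a skeletal surjection $\xi:\tilde X\to X$ that is one-to-one over isolated points.
\end{lemma}

\begin{proof}
Embed $X$ in a cube $[0,1]^\tau$ and map $(2^\w)^\tau$ onto this cube. By compactness and Zorn's lemma there is a minimal closed set $\tilde X\subset(2^\w)^\tau$ with image $X$. Let $\xi:\tilde X\to X$ be the restricted map. If $U\subset\tilde X$ is non-empty and open, then the open subset $X\setminus\xi(\tilde X\setminus U)$ of $\xi(U)$ is non-empty by minimality. If $x\in X$ is isolated, then deleting all points of $\xi^{-1}(x)$ but one leaves a closed set with image $X$. So $\xi^{-1}(x)$ is a singleton.
\end{proof}

\section{1-Mec functors and finite partitions}\label{s:functors}

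Throughout this section $F$ is a 1-mec functor. The first lemma is standard; cf.\ \cite[2.2.1]{TZ}.

\begin{lemma}\label{base}
Let $X$ be a zero-dimensional compactum. Every non-empty open subset of $FX$ contains a set $(Fp)^{-1}(\W)$, where $p:X\to I$ is a surjection onto a finite space and $\W\subset FI$ is non-empty and open. The union of the spaces $FS$ over all finite $S\subset X$ is dense in $FX$.
\end{lemma}

\begin{proof}
The space $X$ is the inverse limit of its finite discrete quotients, so the first assertion follows from the continuity of $F$. If $S\subset X$ is finite and $p(S)=I$, then $Fp(FS)=FI$, so $FS$ meets $(Fp)^{-1}(\W)$. This proves the second assertion.
\end{proof}

The next lemma is the only place where finite 1-preimages are used.

\begin{lemma}\label{key}
Let $f:X\to Y$ be a surjection between compacta and $q:X\to L$ a map to a finite space. Suppose that $Y$ contains pairwise disjoint non-empty open sets $V_l\subset f(q^{-1}(l))$, $l\in L$. Then $Ff\big((Fq)^{-1}(\V)\big)$ has non-empty interior in $FY$ for every non-empty open set $\V\subset FL$.
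\end{lemma}

\begin{proof}
The set
$$X'=X\setminus\bigcup_{l\in L}\big(f^{-1}(V_l)\setminus q^{-1}(l)\big)$$
is closed, and the assumptions on the sets $V_l$ give $f(X')=Y$. Consider the compactum
$$R=\{(q(x),f(x)):x\in X'\}\subset L\times Y$$
and its projections $\pr_L:R\to L$ and $\pr_Y:R\to Y$. Let $\mathcal O=(F\pr_L)^{-1}(\V)$. Since the induced map $FX'\to FR$ is surjective,
$$F\pr_Y(\mathcal O)\subset Ff\big((Fq)^{-1}(\V)\big).$$

Choose points $y_l\in V_l$. The only point of $R$ over $y_l$ is $(l,y_l)$. The set $D=\{(l,y_l):l\in L\}$ projects bijectively onto $L$, so there is a point $a\in FD\cap\mathcal O$. As $F$ preserves finite 1-preimages, the fibre of $F\pr_Y$ through $a$ lies in $FD$. As $\pr_Y|D$ is injective and $F$ is monomorphic, this fibre is $\{a\}$. Hence the open set $FY\setminus F\pr_Y(FR\setminus\mathcal O)$ contains $F\pr_Y(a)$. It lies in $F\pr_Y(\mathcal O)$ because $F\pr_Y$ is surjective.
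\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:main}

The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ are trivial. Assume (5), and let $f:X\to Y$ be a skeletal surjection. By Lemma~\ref{cover}, (S1), (S2) and the surjectivity of $F\xi$, we may replace $f$ by $f\circ\xi$ and assume that $X$ is zero-dimensional. By Lemma~\ref{base}, it suffices to show that $\cl Ff(\U)$ has non-empty interior when
$$\U=(Fp)^{-1}(\W),$$
where $p:X\to I$ is a surjection onto a finite space and $\W\subset FI$ is non-empty and open.

\smallskip
{\em Step 1: the pieces with finite image.}
Let $B$ be the union of those sets $f(p^{-1}(i))$, $i\in I$, that are finite. By (S3), $B$ is a finite set of isolated points, so $X_0=f^{-1}(Y\setminus B)$ is clopen. Put $K=p(X_0)$. By the definition of $B$, the set $f(X_0\cap p^{-1}(i))$ is infinite for each $i\in K$.

Choose a finite set $A\subset f^{-1}(B)$ with $f(A)=B$ and $p(A)=p(f^{-1}(B))$. On the closed subspace $X_0\oplus A$ of $X$ the map $f$ is still a skeletal surjection and $p$ is still surjective. Passing to this subspace only shrinks $\U$, so we assume that $X=X_0\oplus A$.

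\smallskip
{\em Step 2: the model.}
Put $C=K\times2^\w$, which is empty or a Cantor set, and consider the map
$$g=\id_C\oplus(f|A):C\oplus A\to C\oplus B.$$
Up to homeomorphisms, $g$ is a composition of $|A|-|B|$ maps of the form $\two_{C\oplus m}$. So $Fg$ is skeletal by (5) and (S1).

Let $\pi:C\oplus A\to I$ be the first projection on $C$ and $p$ on $A$. It is surjective, so the open set $(F\pi)^{-1}(\W)$ is non-empty and its image under $Fg$ has non-empty interior. The space $C\oplus B$ is the inverse limit of the finite spaces $(K\times2^n)\oplus B$, $n\in\w$. By the continuity of $F$, for one of these spaces $L=(K\times2^n)\oplus B$ there is a non-empty open set $\V\subset FL$ such that
\begin{equation}\tag{$*$}\label{star}
(F\rho)^{-1}(\V)\subset Fg\big((F\pi)^{-1}(\W)\big),
\end{equation}
where $\rho:C\oplus B\to L$ is the projection.

\smallskip
{\em Step 3: a matching partition of $X$.}
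By Step~1, we can choose points $x_l\in X_0\cap p^{-1}(i)$, for $l=(i,s)\in K\times2^n$, with pairwise distinct images under $f$. Take clopen neighborhoods $O_l\subset X_0\cap p^{-1}(i)$ of these points with pairwise disjoint images. Define $q:X\to L$ by
$$q(x)=\begin{cases}
f(x)&\text{if $x\in A$},\\
l&\text{if $x\in O_l$},\\
(p(x),\mathbf 0)&\text{otherwise},
\end{cases}$$
where $\mathbf 0\in2^n$ is the zero sequence. Note that on $X_0$ the first coordinate of $q$ is $p$. Apply Lemma~\ref{key} with $V_l=\Int f(O_l)$ for $l\in K\times2^n$ and $V_b=\{b\}$ for $b\in B$; the former sets are non-empty because $f$ is skeletal. We conclude that $Ff\big((Fq)^{-1}(\V)\big)$ has non-empty interior.

\smallskip
{\em Step 4: the transfer.}
It remains to show that $Ff\big((Fq)^{-1}(\V)\big)\subset\cl Ff(\U)$. By the density assertion of Lemma~\ref{base}, it is enough to prove that $Ff(a)\in Ff(\U)$ whenever $a\in FS\cap(Fq)^{-1}(\V)$ for a finite set $S\subset X$. We may assume that $S$ contains $A$ and all the points $x_l$.

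Let $v:C\oplus A\to X$ be the identity on $A$ and map each Cantor set $\rho^{-1}(l)$, $l\in K\times2^n$, continuously onto the non-empty finite set $S\cap q^{-1}(l)$. Let $w:C\oplus B\to Y$ be $f\circ v$ on $C$ and the identity on $B$. Then the image of $v$ is $S$, and
$$q\circ v=\rho\circ g,\qquad p\circ v=\pi,\qquad f\circ v=w\circ g.$$
Since $F$ is epimorphic, $a=Fv(c)$ for some $c\in F(C\oplus A)$. The first identity gives $F\rho(Fg(c))=Fq(a)\in\V$. So by \eqref{star} there is $c'\in F(C\oplus A)$ with $Fg(c')=Fg(c)$ and $F\pi(c')\in\W$. By the second identity, the point $a'=Fv(c')$ belongs to $\U$. By the third,
$$Ff(a')=Fw(Fg(c'))=Fw(Fg(c))=Ff(a).$$
Thus $Ff(a)\in Ff(\U)$, which proves Theorem~\ref{main}.\qed

\section{Proof of Theorem~\ref{gen}}\label{s:gen}

The preceding proof also gives the following part of \cite[Theorem~6.1]{BKM}.

\begin{lemma}\label{iso}
Let $F$ be any 1-mec functor. If a skeletal surjection $f$ between compacta is one-to-one over isolated points, then $Ff$ is skeletal.
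\end{lemma}

\begin{proof}
Condition (5) was used in Section~\ref{s:main} only to see that $Fg$ is skeletal. Here $f\circ\xi$ is also one-to-one over isolated points, so $|A|=|B|$ and $g$ is a homeomorphism.
\end{proof}

An inverse spectrum $\{X_\alpha,\pi_\alpha^\beta,\Sigma\}$ of metrizable compacta is an {\em $\w$-spectrum} if each countable directed set $D\subset\Sigma$ has a supremum and $X_{\sup D}$ is canonically the limit of the subspectrum indexed by $D$. A compactum is {\em skeletally generated} if it is the limit of an $\w$-spectrum whose bonding maps are skeletal surjections.\footnote{In \cite{BKM} all countable subsets of $\Sigma$ are required to have suprema. This defines the same class. Indeed, choose a monotone map $\varphi$ from the finite subsets of $\Sigma$ to $\Sigma$ with $\varphi(\{\alpha\})\ge\alpha$, and reindex the spectrum by the countable sets $E\subset\Sigma$ via $E\mapsto\sup\{\varphi(E'):E'\subset E\text{ is finite}\}$.}

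Let $X$ be such a limit. The limit projections $\pi_\alpha:X\to X_\alpha$ are surjective by compactness. Following \cite[\S10]{BKM}, we pass to the set
$$\Sigma'=\{\alpha\in\Sigma:\pi_\alpha\text{ is one-to-one over isolated points}\}.$$
Each $X_\alpha$ has at most countably many isolated points. So there is $\alpha^+\ge\alpha$ such that every isolated point of $X_\alpha$ with more than one preimage in $X$ has more than one preimage in $X_{\alpha^+}$. For $\alpha\in\Sigma'$ take $\alpha^+=\alpha$.

Suppose that a countable directed set $D\subset\Sigma$ is closed under $\alpha\mapsto\alpha^+$. We claim that $\gamma=\sup D$ belongs to $\Sigma'$. If $x\in X_\gamma$ is isolated, then $\{x\}=(\pi^\gamma_\alpha)^{-1}(y)$ for some $\alpha\in D$ and some isolated point $y\in X_\alpha$. Since $\alpha^+\le\gamma$, the point $y$ has only one preimage in $X_{\alpha^+}$, and hence only one in $X$. So $\pi_\gamma^{-1}(x)=\pi_\alpha^{-1}(y)$ is a singleton, as claimed.

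Taking $D=\{\alpha,\alpha^+,\alpha^{++},\dots\}$, we see that $\Sigma'$ is cofinal. Taking $D\subset\Sigma'$, we see that $\Sigma'$ is closed under suprema of countable directed sets. Each $FX_\alpha$ is metrizable, since it embeds in $F([0,1]^\w)$ and $F$ is 1-mecw. By the continuity of $F$, the spectrum $\{FX_\alpha,F\pi^\beta_\alpha,\Sigma'\}$ is therefore an $\w$-spectrum with limit $FX$. For $\alpha\le\beta$ in $\Sigma'$ the map $\pi_\alpha^\beta$ is one-to-one over isolated points, so the surjection $F\pi_\alpha^\beta$ is skeletal by Lemma~\ref{iso}.\qed

\section{An Example and a Question}\label{s:ex}

The Cantor set cannot be dropped from condition (5), as one of the non-skeletal functors listed in \cite[\S12]{BKM} shows.

\begin{example}
Let $F=\exp_3$ be the normal functor of non-empty subsets with at most three points. Each $F\two_m$ is a map between finite spaces, so it is skeletal. But $F\two_{2^\w}$ maps the open set $\{\{c,0,1\}:c\in2^\w\}$ onto the closed set $\{\{c,0\}:c\in2^\w\}$. The latter is nowhere dense, because $\{c,0\}$ is a limit of three-point sets $\{c,c',0\}$.
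\end{example}

Since finite 1-preimages enter only through Lemma~\ref{key}, it is natural to ask:

\begin{problem}
Does Theorem~\ref{main} hold for all monomorphic, epimorphic, continuous functors?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BKM} T.~Banakh, A.~Kucharski, M.~Martynenko, {\em On functors preserving skeletal maps and skeletally generated compacta}, arXiv:1108.4197.

\bibitem{BKM2} T.~Banakh, A.~Kucharski, M.~Martynenko, {\em A spectral characterization of skeletal maps}, Cent. Eur. J. Math. {\bf 11} (2013), 161--169.

\bibitem{BMZ} T.~Banakh, M.~Martynenko, M.~Zarichnyi, {\em On monomorphic topological functors with finite supports}, arXiv:1004.0457.

\bibitem{Barr} M.~Barr, {\em Relational algebras}, in: Reports of the Midwest Category Seminar IV, Lecture Notes in Math. {\bf 137}, Springer, 1970, 39--55.

\bibitem{CH} M.~I.~Cortez, T.~Hauser, {\em A note on the structural stability of almost one-to-one maps}, arXiv:2509.23015.

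\bibitem{DFLX} X.~Dai, L.~Feng, C.~Lv, Y.~Xie, {\em On semi-openness of fiber-onto extensions of minimal semiflows and quasi-separable maps}, arXiv:2601.03380.

\bibitem{DX} X.~Dai, Y.~Xie, {\em Characterizations of open and semi-open maps of compact Hausdorff spaces by induced maps}, Topology Appl. {\bf 350} (2024), 108921.

\bibitem{DE} S.~Z.~Ditor, L.~Q.~Eifler, {\em Some open mapping theorems for measures}, Trans. Amer. Math. Soc. {\bf 164} (1972), 287--293.

\bibitem{Gl} E.~Glasner, {\em The structure of tame minimal dynamical systems}, Ergodic Theory Dynam. Systems {\bf 27} (2007), 1819--1837.

\bibitem{TZ} A.~Teleiko, M.~Zarichnyi, {\em Categorical Topology of Compact Hausdorff Spaces}, VNTL, Lviv, 1999.

\end{thebibliography}
\end{document}
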